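\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm,booktabs,enumitem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pP}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\eps}{\varepsilon}

\title{Unboundedness problems of every dimension for machines with reversal-bounded counters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Unboundedness problems of every dimension}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Baumann et al.\ proved that for one-dimensional unboundedness predicates, an $\NP$ reduction removes reversal-bounded counters from finite automata and from pushdown automata. We prove this for predicates of every dimension, and also for multiple context-free grammars. We then show the converse: every problem with an $\NP$ reduction to a non-trivial predicate without counters has a logspace reduction to the same predicate with counters. This determines the exact cost of the counters for each predicate.

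For the two automata models, we also construct a counter-free overapproximation of exponential size that preserves all predicates of all dimensions at once. Finally, we refute two further generalizations. The reduction fails for pushdown vector addition systems, and it fails for some machine models whose emptiness problem remains in $\NP$ when reversal-bounded counters are added.
\end{abstract}

\section{Introduction}

Many questions about a formal language ask whether some pattern occurs in it without bound. Is the language infinite? Does it fail to be included in any set $w_1^*\cdots w_n^*$? Does it have every word as a factor? Czerwi\'nski, Hofman, and Zetzsche~\cite{CHZ} axiomatized such properties as \emph{unboundedness predicates}. They proved that each of them is decidable for vector addition systems with states (VASS) as soon as it is decidable for finite automata.

An unboundedness predicate has a \emph{dimension} $n$: it speaks about $n$ factors that occur, in a given order, in a single word. The three examples above have dimension one. Higher dimensions are needed to say that several things are unbounded simultaneously. For instance, the property that all words of $a^*b^*$ occur as scattered subwords has dimension two. Properties of this kind underlie the computation of downward closures.

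\subsubsection{Unboundedness for (P)RBCA.}
Baumann, D'Alessandro, Ganardi, Ibarra, McQuillan, Sch\"utze, and Zetzsche~\cite{B} studied automata with reversal-bounded counters (RBCA) and their extension by a pushdown (PRBCA). Their main theorem gives, for each \emph{one-dimensional} predicate, an $\NP$ reduction from RBCA to finite automata and from PRBCA to pushdown automata. This leaves three questions.
\begin{enumerate}[leftmargin=*,label=Q\arabic*:]
\item Does the theorem hold in higher dimensions? For RBCA, one can use the construction of~\cite{CHZ}, at Ackermannian cost. For PRBCA, to our knowledge, not even the transfer of decidability was known.
\item Is the resulting upper bound tight? In~\cite{B}, this is shown for three particular predicates.
\item Which other machines admit such a reduction? Second-order pushdown automata do not~\cite{B}, because adding counters makes their emptiness problem undecidable. Is this the only obstacle?
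\end{enumerate}

\subsubsection{Contribution I:}
We answer (Q1) and (Q2) positively.
\begin{enumerate}[leftmargin=*,label=MR\arabic*:]
\item Both reductions of~\cite{B} exist in every dimension, and their running time is polynomial in the dimension.
\item Every non-trivial predicate for (P)RBCA is complete for the class of problems that have an $\NP$ reduction to its counter-free version.
\item In exponential time, one can compute a single counter-free overapproximation of a (P)RBCA that preserves all predicates of all dimensions.
\end{enumerate}

\subsubsection{Contribution II:}
For (Q3), we consider multiple context-free grammars (MCFG)~\cite{SMFK}. They describe the languages of MSO-definable systems of bounded special treewidth, which include many restrictions of multi-pushdown automata~\cite{ABSSZ}.
\begin{enumerate}[leftmargin=*,label=MR\arabic*:,start=4]
\item In every dimension, the reduction and its converse also hold for MCFG.
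\item Decidability does not transfer from pushdown automata to pushdown VASS. Moreover, undecidable emptiness is not the only obstacle in (Q3).
\end{enumerate}
The first half of (MR5) rules out the natural common generalization of the main theorems of~\cite{CHZ} and~\cite{B}.

Several individual unboundedness problems are known to be decidable for larger classes, such as amalgamation systems with decidable emptiness~\cite{ASSZ} and simple matrix grammars with counters~\cite{IM}. These results do not give reductions for arbitrary predicates. From~\cite{B}, we take the translation into $\Z$-counters and the technique of canceling pumps by flows. The idea of covering a language by finitely many products whose factors occur independently is from~\cite{CHZ}. Our new ingredient is a refinement of colored derivations, which produces such a cover even when pumping reorders a word. Its termination argument follows the pattern of the KLMST decomposition for VASS.

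\section{Main Results: Unboundedness in Every Dimension}

\subsubsection{Automata and grammars with counters.}
A \emph{PRBCA} is a pushdown automaton with counters over $\N$ that can be incremented, decremented, and tested for zero. It comes with a number $r$, written in unary. An accepting run may switch each counter between incrementing and decrementing at most $r$ times. An \emph{RBCA} is a PRBCA without a stack.

A \emph{$\Z$-MCFG} is a tuple $G=(N,\Sigma,S,P)$. Each nonterminal in $N$ has a positive \emph{fan-out}, and the start symbol $S$ has fan-out~$1$. A production $p\in P$ has an \emph{effect} $\varphi(p)\in\Z^d$, written in unary, and is of the form
\begin{equation}\label{eq:prod}
A(\alpha_1,\ldots,\alpha_k)\leftarrow B_1(\bm x_1),\ldots,B_r(\bm x_r)\qquad(r\ge0).
\end{equation}
Here $k$ is the fan-out of the \emph{head} $A$, each $\bm x_i$ is a tuple of fresh variables whose length is the fan-out of $B_i$, and the $\alpha_j$ are words of terminals and variables. Every variable occurs exactly once in $\alpha_1\cdots\alpha_k$, and the variables of each $\bm x_i$ occur in their given order. This is the usual non-deleting, non-permuting normal form~\cite{SMFK,Kracht}. We assume it throughout; for bounded fan-out, it can be established in polynomial time.

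A \emph{derivation tree} has nodes labeled by productions. Its root has head $S$, and the children of a node labeled~\eqref{eq:prod} have heads $B_1,\ldots,B_r$. Substituting bottom-up gives a tuple of words at each node and a single word, the \emph{yield}, at the root. The tree is \emph{complete} if its effects sum to $\bm0$. The language $L(G)$ consists of the yields of complete trees.

For $d=0$, we obtain MCFG. If all fan-outs are $1$, we obtain the \emph{$\Z$-grammars} of~\cite{B}, and right-linear $\Z$-grammars are \emph{$\Z$-VASS}. By~\cite[Theorem~1]{B}, RBCA translate into $\Z$-VASS and PRBCA into $\Z$-grammars, in logspace and preserving the language. For the reverse translations, replace each $\Z$-counter by two counters that collect its increments and its decrements and are compared at the end. We use these translations silently. From now on, $(\cC,\cC_\Z)$ is any of the three pairs in Table~\ref{tab}.

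\begin{table}[t]
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}\toprule
$\cC$ & $\cC_\Z$ & Reduction in~\cite{B} & Reduction here\\\midrule
NFA & RBCA & $n=1$ & all $n$, given in unary\\
PDA & PRBCA & $n=1$ & all $n$, given in unary\\
MCFG & $\Z$-MCFG & none & each fixed $n$\\\bottomrule
\end{tabular}
\medskip
\caption{$\NP$ reductions from $\cC_\Z$ to $\cC$ for predicates of dimension $n$.}\label{tab}
\end{table}

\subsubsection{Unboundedness predicates.}
For $L\subseteq\Sigma^*$ and $n\ge0$, let
\[F_n(L)=\{(u_1,\ldots,u_n)\mid \Sigma^*u_1\Sigma^*\cdots u_n\Sigma^*\cap L\ne\emptyset\}.\]
Following~\cite{CHZ}, an \emph{unboundedness predicate of dimension $n\ge1$} is a property $\pP$ of subsets of $(\Sigma^*)^n$ such that:
\begin{enumerate}[leftmargin=*,label=(U\arabic*)]
\item $\pP(X)$ and $X\subseteq X'$ imply $\pP(X')$.
\item $\pP(X\cup X')$ implies $\pP(X)$ or $\pP(X')$.
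\item $\pP(F_n(L_1\cdots L_m))$ implies $\pP(F_{n_1}(L_1)\times\cdots\times F_{n_m}(L_m))$ for some $n_1,\ldots,n_m\ge0$ with sum $n$.
\end{enumerate}
We abbreviate $\pP(F_n(L))$ by $\pP[L]$. The problem $\pP(\cC)$ asks whether $\pP[L]$ holds for a given language $L$ from $\cC$. For $n=1$, these are exactly the problems treated in~\cite{B}. An \emph{$\NP$ reduction} is a non-deterministic polynomial-time machine such that an input is a positive instance if and only if some output is.

\begin{theorem}\label{thm:main}
For every unboundedness predicate $\pP$, of any dimension $n$, there is an $\NP$ reduction from $\pP(\cC_\Z)$ to $\pP(\cC)$. It depends on $\pP$ only through $n$. For RBCA and PRBCA, its running time is also polynomial in $n$. For $\Z$-MCFG, it does not increase the fan-out.
\end{theorem}

This upper bound is tight for each individual predicate. We only have to exclude the case $\pP(\emptyset)$, in which $\pP$ is always true.

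\begin{theorem}\label{thm:complete}
Let $\pP$ be an unboundedness predicate such that $\pP(\emptyset)$ fails. A problem has an $\NP$ reduction to $\pP(\cC)$ if and only if it has a deterministic logspace reduction to $\pP(\cC_\Z)$.
\end{theorem}

Here is an application in which the dimension is part of the input.

\begin{corollary}
Given an RBCA for $L$ and NFAs for $K_1,\ldots,K_n$, it is $\PSPACE$-complete to decide whether $K_1^*\times\cdots\times K_n^*\subseteq F_n(L)$.
\end{corollary}
\begin{proof}
Say that a set $X$ \emph{covers} a tuple if the tuple is componentwise a factor of a member of $X$. Let $\pP(X)$ state that $X$ covers all of $K_1^*\times\cdots\times K_n^*$. Then (U1) is clear. If each of finitely many sets fails to cover some tuple in this product, then none covers the componentwise concatenation $(u_1,\ldots,u_n)$ of these tuples. This gives (U2). If all products in (U3) violate $\pP$, choose $(u_1,\ldots,u_n)$ for them in this way. In an occurrence of $(u_1^m,\ldots,u_n^m)$ in a word of $L_1\cdots L_m$, some copy of each $u_i$ would avoid all $m-1$ borders, so one of the products would contain $(u_1,\ldots,u_n)$. Hence there is no such occurrence, and (U3) holds.

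By Theorem~\ref{thm:main}, we may assume that $L$ is given by an NFA. Encoding tuples as words $u_1\#\cdots\#u_n$ turns the question into an inclusion between NFAs of polynomial size. Hardness holds already for $n=1$ and $K_1=\Sigma$~\cite{B}, the case called \emph{factor universality}.\qed
\end{proof}

\subsubsection{Approximations.}
The outputs of our reduction depend on $n$. At a higher cost, one language serves all dimensions, as it does for VASS in~\cite{CHZ}.

\begin{theorem}\label{thm:approx}
Given $L$ from $\cC_\Z$, one can compute a language $R\supseteq L$ from $\cC$ such that $\pP[L]\iff\pP[R]$ for all unboundedness predicates $\pP$ of all dimensions. For RBCA and PRBCA, this takes exponential time.
\end{theorem}

For $\Z$-MCFG, we prove only computability in Theorem~\ref{thm:approx}.

Let $L{\downarrow}$ be the \emph{downward closure} of $L$, the set of its scattered subwords. Non-emptiness of $X$ is an unboundedness predicate, and so is ``$(a_1,\ldots,a_n)\in X$'' for any letters $a_i$~\cite{CHZ}. Thus $R{\downarrow}=L{\downarrow}$ in Theorem~\ref{thm:approx}. For a context-free grammar of size $s$, one can construct an NFA of size $2^{O(s)}$ for the downward closure~\cite{BLS}. We obtain:

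\begin{corollary}\label{cor:dc}
For a PRBCA, one can compute an NFA of doubly exponential size for the downward closure of its language.
\end{corollary}

Computability was shown in~\cite{Z15}, and an exponential bound for $\Z$-VASS in~\cite{Z16}. The exponential size in Theorem~\ref{thm:approx} and the doubly exponential size in Corollary~\ref{cor:dc} are necessary. By repeated doubling, an RBCA of size polynomial in $j$ accepts $\{a^{2^j}\}$. Any NFA with the same downward closure has size at least $2^j$. Likewise, a PRBCA of polynomial size accepts $\{ww^{\mathrm{rev}}\mid w\in\{a,b\}^{2^j}\}$. The pairs $(w,w^{\mathrm{rev}})$ form a fooling set for its downward closure, which therefore requires $2^{2^j}$ states. By~\cite{BLS}, any grammar for $R$ then has size $\Omega(2^j)$.

\subsubsection{Beyond grammars.}
A \emph{$1$-PVASS} is a pushdown automaton with one counter that must stay non-negative and has no zero-tests. A \emph{reset net} is a finite automaton with one such counter, which can also be reset to zero; it accepts by final state. Both models may have $\eps$-transitions.

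\begin{theorem}\label{thm:limits}
\begin{enumerate}[label=(\alph*)]
\item Some one-dimensional unboundedness predicate is decidable for PDA and undecidable for $1$-PVASS.
\item Factor universality is decidable for reset nets, and undecidable for reset nets with reversal-bounded counters.
\end{enumerate}
\end{theorem}

In neither case is emptiness the cause. It is decidable for pushdown VASS~\cite{GKM}. Reset nets with reversal-bounded counters are special PRBCA, so their emptiness problem is in $\NP$~\cite{HL}.

\section{Coloring derivations}\label{sec:color}

Fix a $\Z$-MCFG $G$ and let $L=L(G)$. In this section, we record a factorization of a word in its derivation tree. We then show that pumping inside the factors gives rise to only finitely many languages, however many factors there are.

\subsubsection{The colored grammar.}
A word of length $\ell$ has $\ell+1$ \emph{gaps}, including its two ends. An \emph{$m$-coloring} of the production~\eqref{eq:prod} assigns a color from $[1,m]$ to each gap of each $\alpha_j$, so that colors never decrease from the first gap of $\alpha_1$ to the last gap of $\alpha_k$. It defines a new production, with the same effect, as follows.
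\begin{itemize}
\item The head is indexed by $(l_1,r_1,\ldots,l_k,r_k)$, where $l_j$ and $r_j$ are the colors of the first and last gap of $\alpha_j$.
\item Each $B_i$ is indexed by the colors to the left and right of each of its variables.
\item Each terminal $a$ becomes $(a,c)$, where $c$ is the color to its right.
\end{itemize}
The grammar $G^m$ has all these productions, and a new start symbol $S'$ with productions $S'(x)\leftarrow S_{l,r}(x)$ of effect $\bm0$ for $l\le r$. We denote its nonterminals by $N^m$ and its productions by $P^m$. The construction preserves fan-out and right-linearity. We write $u^{(c)}$ for the word $u$ with all letters colored $c$.

\begin{lemma}\label{lem:color}
We have $L(G^m)=\{w_1^{(1)}\cdots w_m^{(m)}\mid w_1\cdots w_m\in L\}$. For fixed $m$, one can construct $G^m$ in polynomial time. If the productions of $G$ have bounded length, the time is also polynomial in $m$.
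\end{lemma}
\begin{proof}
The yield of a tree can be read by a walk through the gaps of its productions. At a variable, the walk descends to the corresponding component of a child, and it returns at the end of that component. In a tree of $G^m$, the indices ensure that descending and returning preserve the color. Thus the color changes only across a terminal, and there it cannot decrease. Erasing all colors gives a tree of $G$ with the same effect. This proves ``$\subseteq$''.

Conversely, take a complete tree for $w_1\cdots w_m$. Give the first gap of this word color $1$, and give color $c$ to every gap that follows a letter of $w_c$. The components computed at a node occupy disjoint intervals of the yield, in left-to-right order. So each production in the tree inherits an $m$-coloring, and the indices of parents and children match.

Finally, a production with $g$ gaps has at most $\min(m^g,(g+1)^m)$ colorings.\qed
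\end{proof}

\subsubsection{Pumps and pieces.}
A \emph{pump at $A$} is like a derivation tree, except that its root has head $A$ and exactly one subtree with head $A$ is missing. We call the missing subtree the \emph{hole}, and we allow the trivial pump, which consists of the hole alone. A pump at $A$ can be inserted directly above any node with head $A$. A \emph{$Q$-pump} is one that uses only productions from the set $Q$.

Let $A$ have fan-out $k$. Evaluating a pump at $A$ with variables $x_1,\ldots,x_k$ in the hole gives $k$ words. Cutting them at the variables leaves $2k$ terminal words, the \emph{pieces} of the pump. Whenever a pump is part of a derivation tree, its pieces are disjoint factors of the yield, and they comprise all letters that the pump produces. For $Q\subseteq P^m$ and $c\in[1,m]$, let
\[Y_{Q,c}=\{u\in\Sigma^*\mid u^{(c)}\text{ is a factor of a piece of a $Q$-pump}\}.\]
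This language contains $\eps$ and is closed under taking factors. Effects play no role in its definition.

\begin{lemma}\label{lem:Y}
Given $G^m$, $Q$, and $c$, one can construct an MCFG for $Y_{Q,c}$ in polynomial time. Its fan-out is at most that of $G$, and it is right-linear if $G$ is.
\end{lemma}
\begin{proof}
We first build an MCFG $H$ with additional nonterminals $B^A$, which stand for trees with root $B$ and hole $A$. It has the productions of $Q$, without effects. For each such production, each $A$, and each nonterminal occurrence on the right-hand side, it has a copy in which that occurrence and the head carry the superscript $A$. Finally, for each $A$, it has the productions $A^A(\#,\ldots,\#)\leftarrow{}$ and $S''(x_1\#\cdots\#x_k)\leftarrow A^A(x_1,\ldots,x_k)$, where $S''$ is the start symbol. The words of $L(H)$ are the lists of pieces of $Q$-pumps, separated by $\#$.

Now form $H^3$. Delete all productions in which a letter outside $\Sigma\times\{c\}$ receives the new color $2$. Erase the letters with new color $1$ or $3$, and project the others to $\Sigma$. By Lemma~\ref{lem:color}, the result generates $Y_{Q,c}$.\qed
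\end{proof}

\begin{lemma}\label{lem:finite}
The family $\{Y_{Q,c}\mid m\ge1,\ Q\subseteq P^m,\ c\in[1,m]\}$ is finite, and a bound on its cardinality can be computed from $G$.
\end{lemma}
\begin{proof}
Let $k$ be the largest fan-out in $G$. Consider a nonterminal $A\ne S'$ of $G^m$, and let $C_A$ be the set of the at most $2k$ colors in its index. We claim that a pump at $A$ involves only colors from $C_A$.

Define the \emph{width} of an indexed nonterminal as $\sum_j(r_j-l_j)$. In a colored production, the width of the head equals the sum of the widths on the right-hand side plus the color increases across terminals. The root and the hole of a pump have the same width. Hence the color does not increase across any terminal of the pump, and it is constant along the walk through each piece. Such a walk starts at the beginning of a component of the root or just after a variable of the hole, so its color lies in $C_A$. Every gap of every production in the pump lies on one of these walks. This proves the claim.

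Define $Y_{Q,c,A}$ like $Y_{Q,c}$, but using only pumps at $A$. If it differs from $\{\eps\}$, then $A\ne S'$ and $c\in C_A$. By the claim, we can drop from $Q$ all productions involving a color outside $C_A$, and then renumber $C_A$ increasingly as $1,\ldots,|C_A|$. Thus $Y_{Q,c,A}$ equals a language of the same form defined in $G^{2k}$. There are therefore at most $\nu=1+2k\,|N^{2k}|\,2^{|P^{2k}|}$ languages $Y_{Q,c,A}$. Each $Y_{Q,c}$ is a union of these, which gives the bound $2^\nu$.\qed
\end{proof}

\section{Deciding unboundedness predicates}

\subsubsection{Proof overview.}
We now prove Theorem~\ref{thm:main}. We cover $L$ by finitely many products $K_1\cdots K_m$ of non-empty languages that satisfy
\begin{equation}\label{eq:indep}
K_1\times\cdots\times K_m\subseteq F_m(L).
\end{equation}
These products may be very long. However, by (U3) at most $n$ of their factors matter, and the reduction guesses only those.

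To obtain~\eqref{eq:indep}, we insert pumps that produce the desired factors, and further pumps that cancel their effects. In an MCFG, this can destroy the order of the factors. For example, the productions $S(x_1bx_2)\leftarrow A(x_1,x_2)$ and $A(a,c)\leftarrow{}$ yield $abc$, but inserting $A(x_1x_2,\eps)\leftarrow A(x_1,x_2)$ turns this into $acb$. We therefore pump in $G^m$, where the order of the colors is enforced. The available pumps now depend on the factorization, while the right factorization depends on the available pumps. Lemma~\ref{lem:finite} will show that repeated refinement resolves this circularity.

\subsubsection{Flows and cancelation.}
The following notions apply to any $\Z$-MCFG. For a tree or pump $\tau$, the vector $\Psi(\tau)\in\N^P$ counts how often each production occurs. For the production $p$ in~\eqref{eq:prod}, let $\partial(p)=-A+B_1+\cdots+B_r\in\Z^N$. We extend $\partial$ and $\varphi$ linearly to $\Z^P$. Every derivation tree satisfies $\partial(\Psi(\tau))=-S$. A \emph{flow} is a vector $\bm f\in\N^P$ with $\partial(\bm f)=\bm0$. We call $Q\subseteq P$ \emph{cancelable} if it is the support of a flow of effect $\bm0$.

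We use two facts about context-free grammars. They concern only the underlying trees, so they apply to MCFG unchanged.
\begin{enumerate}[leftmargin=*,label=(F\arabic*)]
\item A vector is a flow if and only if it is a sum of vectors $\Psi(\pi)$ of pumps $\pi$ (\cite[Theorem~3.1]{Esparza}; see~\cite[Section~4]{B} for this formulation).
\item An existential Presburger formula defining $\{\Psi(\tau)\mid\tau\text{ a derivation tree}\}$ can be constructed in polynomial time~\cite{VSS}.
\end{enumerate}

\subsubsection{The reduction.}
A tuple $(K_1,\ldots,K_m)$ of languages is \emph{certified} if there are a cancelable set $Q\subseteq P^m$ and a complete tree $\tau$ of $G^m$ such that
\begin{itemize}
\item $\tau$ uses every production in $Q$, and
\item each $K_c$ is either $Y_{Q,c}$, or a set $\{a\}$ such that $(a,c)$ occurs in the yield of $\tau$.
\end{itemize}
The reduction either outputs the empty language or does the following.
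\begin{enumerate}
\item Guess $m\in[1,n]$, a set $Q\subseteq P^m$, and for each $c\in[1,m]$ whether $K_c$ is $Y_{Q,c}$ or a particular letter.
\item Verify that $Q$ is cancelable and that a tree $\tau$ as above exists.
\item Output a grammar for $K_1\cdots K_m$.
\end{enumerate}
By (F2), step~2 amounts to satisfiability of an existential Presburger formula, which is in $\NP$. Step~3 uses Lemma~\ref{lem:Y}. It gives an NFA if $G$ is right-linear and a context-free grammar if $G$ has fan-out~$1$. In these two cases, we first split the productions of $G$ into productions of bounded length. The time bounds in Theorem~\ref{thm:main} then follow from Lemma~\ref{lem:color}. It remains to prove correctness.

\begin{proposition}\label{prop}
Let $\pP$ have dimension $n$. Then $\pP[L]$ holds if and only if $\pP[\emptyset]$ holds or $\pP[K_1\cdots K_m]$ holds for some certified tuple with $m\le n$.
\end{proposition}

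We derive this from three lemmas.

\begin{lemma}\label{lem:sound}
Every certified tuple satisfies~\eqref{eq:indep}.
\end{lemma}

\begin{lemma}\label{lem:merge}
If $(K_1,\ldots,K_m)$ is certified and $1\le c_1<\cdots<c_s\le m$ with $s\ge1$, then there is a certified tuple $(K'_1,\ldots,K'_s)$ with $K_{c_i}\subseteq K'_i$ for all $i$.
\end{lemma}

\begin{lemma}\label{lem:cover}
One can compute a number $m_0$ from $G$ such that every word of $L$ belongs to $K_1\cdots K_m$ for some certified tuple with $m\le m_0$.
\end{lemma}

\begin{proof}[Proposition~\ref{prop}]
Inclusion~\eqref{eq:indep} implies $F_{n_1}(K_1)\times\cdots\times F_{n_m}(K_m)\subseteq F_n(L)$ whenever the $n_c$ sum to $n$. By (U3) and (U1), it therefore implies
\begin{equation}\label{eq:transfer}
\pP[K_1\cdots K_m]\implies\pP[L].
\end{equation}
Together with Lemma~\ref{lem:sound}, this proves the ``if'' direction.

Conversely, assume that $\pP[L]$ holds and $\pP[\emptyset]$ fails. There are finitely many certified tuples of length at most $m_0$. By Lemma~\ref{lem:cover}, (U1), and (U2), one of them satisfies $\pP[K_1\cdots K_m]$. Take $n_1,\ldots,n_m$ as in (U3), and let $c_1<\cdots<c_s$ be the indices $c$ with $n_c>0$. Then $1\le s\le n$, and the tuple from Lemma~\ref{lem:merge} satisfies
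\[F_{n_1}(K_1)\times\cdots\times F_{n_m}(K_m)\subseteq F_n(K'_1\cdots K'_s).\]
By (U1), we conclude $\pP[K'_1\cdots K'_s]$.\qed
\end{proof}

\subsubsection{Constructing derivations.}
The first lemma is the cancelation argument of~\cite{B}, applied to the colored grammar.

\begin{proof}[Lemma~\ref{lem:sound}]
Let $Q$ and $\tau$ certify the tuple, and let $u_c\in K_c$ for all $c$. For each $c$ with $K_c=Y_{Q,c}$ and $u_c\ne\eps$, choose a $Q$-pump $\pi_c$ that has $u_c^{(c)}$ inside a piece. Let $\bm f$ be a flow with support $Q$ and effect $\bm0$. For large $j$, the vector $j\bm f-\sum_c\Psi(\pi_c)$ is non-negative, hence a flow. By (F1), it is a sum of non-trivial $Q$-pumps.

Insert these pumps and the $\pi_c$ into $\tau$, each directly above an original node of $\tau$. Suitable nodes exist because $\tau$ uses all of $Q$. The total effect added is $\varphi(j\bm f)=\bm0$, so the new tree is complete. No pump was inserted inside another, and all letters of $\tau$ are still present. Hence the yield has every $u_c^{(c)}$ as a factor. By Lemma~\ref{lem:color}, this yield is $w_1^{(1)}\cdots w_m^{(m)}$ with $w_1\cdots w_m\in L$, so $u_c$ is a factor of $w_c$ for each $c$.\qed
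\end{proof}

\begin{proof}[Lemma~\ref{lem:merge}]
Choose a non-decreasing map $\mu\colon[1,m]\to[1,s]$ with $\mu(c_i)=i$. Applying $\mu$ to all colors sends productions of $G^m$ to productions of $G^s$ with the same effect. It sends complete trees to complete trees and $Q$-pumps to $\mu(Q)$-pumps. It also sends a flow with support $Q$ to a flow with support $\mu(Q)$ and the same effect. Thus, if $Q$ and $\tau$ certify the given tuple, then $\mu(Q)$ is cancelable and $\mu(\tau)$ uses all of it. Moreover, $Y_{Q,c_i}\subseteq Y_{\mu(Q),i}$, and a letter $(a,c_i)$ of $\tau$ becomes the letter $(a,i)$ of $\mu(\tau)$.\qed
\end{proof}

\subsubsection{Decomposition of a single tree.}
For Lemma~\ref{lem:cover}, we need two observations about an arbitrary $\Z$-MCFG $(N,\Sigma,S,P)$.

\begin{lemma}\label{lem:base}
There is a number $\beta$, computable in polynomial time in binary, such that every complete tree $\tau$ satisfies $\Psi(\tau)=\bm b+\bm f$, where $\bm f$ is a flow of effect $\bm0$, $\bm b\in\N^P$, and $\|\bm b\|_1\le\beta$.
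\end{lemma}
\begin{proof}
Pottier~\cite{Pottier} showed that for an integer matrix $M$ with $e$ rows, every solution of $M\bm y=\bm0$ over $\N$ is a sum of such solutions of $1$-norm at most $\beta=(1+\max_i\sum_j|M_{ij}|)^e$. Apply this to the solution $(\Psi(\tau),1)$ of the system $\partial(\bm v)+zS=\bm0$, $\varphi(\bm v)=\bm0$ in the unknowns $(\bm v,z)$. Exactly one summand has $z=1$, and it provides $\bm b$. The others add up to $(\bm f,0)$.\qed
\end{proof}

\begin{lemma}\label{lem:skeleton}
Let $Q\subseteq P$ and $\beta\in\N$. Let $\tau$ be a derivation tree with at most $\beta$ nodes labeled outside $Q$. Then $\tau$ arises from a derivation tree of height at most $(\beta+1)|N|$, called its \emph{skeleton}, by inserting one $Q$-pump above each node.
\end{lemma}
\begin{proof}
The \emph{type} of a node consists of its head and the number of nodes labeled outside $Q$ in its subtree. From the root, go to a deepest descendant $v$ of the same type, possibly the root itself. The part of $\tau$ outside the subtree of $v$ is a $Q$-pump. Keep $v$ for the skeleton and treat the subtrees of its children recursively. No proper descendant of a kept node has the type of that node, and there are at most $(\beta+1)|N|$ types.\qed
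\end{proof}

We apply both lemmas to $G^m$, taking for $Q$ the support of $\bm f$. This gives a computable function $\lambda$ with the following property.
\begin{enumerate}[leftmargin=*,label=(D)]
\item For each complete tree $\tau$ of $G^m$, there is a cancelable set $Q$ of productions occurring in $\tau$ such that the yield of $\tau$ is a concatenation of at most $\lambda(m)$ words, each a letter or a piece of a $Q$-pump.
\end{enumerate}

\subsubsection{Decomposition into certified products.}
We can now carry out the refinement.

\begin{proof}[Lemma~\ref{lem:cover}]
Let $\mathcal Z$ consist of $\Sigma^*$ and all intersections of languages $Y_{Q,c}$, over all $m$. Its members are closed under taking factors. By Lemma~\ref{lem:finite}, we can compute a number $h\ge|\mathcal Z|$. The \emph{rank} of $Z\in\mathcal Z$ is the number of members of $\mathcal Z$ included in $Z$. An extra symbol $\bullet$ has rank~$0$.

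Let $w\in L$. We maintain a factorization $w=w_1\cdots w_m$ and labels $Z_1,\ldots,Z_m$. For each $c$, either $w_c\in Z_c\in\mathcal Z$, or $Z_c=\bullet$ and $w_c$ is a letter. Initially, $m=1$ and $Z_1=\Sigma^*$.

In each round, Lemma~\ref{lem:color} provides a complete tree $\tau$ of $G^m$ with yield $w_1^{(1)}\cdots w_m^{(m)}$. Take $Q$ as in (D). There are two cases.
\begin{itemize}
\item Suppose $Z_c\subseteq Y_{Q,c}$ for all $c$ with $Z_c\ne\bullet$. Put $K_c=Y_{Q,c}$ for these $c$, and $K_c=\{w_c\}$ for the others. Then $Q$ and $\tau$ certify $(K_1,\ldots,K_m)$, and $w\in K_1\cdots K_m$. We stop.
\item Otherwise, pick $c$ with $Z_c\ne\bullet$ and $Z_c\not\subseteq Y_{Q,c}$. By (D), the word $w_c$ splits into at least one and at most $\lambda(m)$ words, each a letter or a member of $Y_{Q,c}$. All of them belong to $Z_c$, being factors of $w_c$. Replace $w_c$ by these words, labeled $\bullet$ and $Z_c\cap Y_{Q,c}$, respectively. Both labels have smaller rank than $Z_c$.
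\end{itemize}

In the sequence of the $m$ ranks, the second case replaces one entry by at most $\lambda(m)$ smaller entries. Consider the forest of all sequences that arise by such moves from the one-element sequences $(1),\ldots,(h)$. It is finitely branching. It has no infinite path, because each move lexicographically decreases the vector that counts the entries equal to $h,h-1,\ldots,0$. By K\H{o}nig's lemma, the forest is finite. It does not depend on $w$, and it can be constructed from $h$ and $\lambda$. Hence the process stops, and we can take for $m_0$ the greatest length of a sequence in the forest.\qed
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Note that the reduction never computes $m_0$.

\section{Completeness}

In this section, we prove Theorem~\ref{thm:complete}. The ``if'' direction follows from Theorem~\ref{thm:main}. For the converse, we use counters to generate the union of all outputs of an $\NP$ reduction.

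\subsubsection{A common set of productions.}
Call a production \emph{elementary} if it is of one of the following kinds:
\begin{itemize}
\item $A(\eps)\leftarrow{}$;
\item $A(x_1y_1,\ldots,x_ky_k)\leftarrow B(x_1,\ldots,x_k),C(y_1,\ldots,y_k)$;
\item it has one nonterminal on the right, and it prepends an element of $\Sigma\cup\{\eps\}$ to one component, inserts an empty component, or concatenates two adjacent components.
\end{itemize}
Every MCFG can be made elementary in polynomial time. To simulate~\eqref{eq:prod}, reserve one slot for each symbol of $\alpha_1\cdots\alpha_k$ and one for each empty $\alpha_j$. Pad the tuple of each $B_i$ with empty components so that its components sit in their slots. Starting from the all-empty tuple, concatenate these tuples componentwise. Then write the terminals into their slots and merge the slots of each $\alpha_j$. For context-free grammars, the usual binary normal form shows that fan-out~$1$ suffices. For right-linear grammars, the second kind is not needed either.

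Now take an $\NP$ reduction from some problem to $\pP(\cC)$, and an input $z$. After normalizing the outputs and renaming their nonterminals, we may assume that they share a start symbol $S$ and draw their productions from one list $U$. This list has polynomial length and is computable in logspace.

\subsubsection{Selecting an output.}
We apply the Cook--Levin construction and turn the clauses into equations using slack variables. In logspace, this gives a linear system $\sum_{i=1}^sy_i\bm a_i=\bm r$ with bounded coefficients and variables over $\{0,1\}$. Among the variables is one variable $y_p$ for each $p\in U$. The sets $\{p\mid y_p=1\}$ defined by the solutions are exactly the outputs on $z$.

The grammar $G_z$ has a counter for each equation and a counter for each $p\in U$. It contains every $p\in U$, with the effect of incrementing the counter of $p$. Its start symbol is $S_0$. Putting $S_{s+1}=S$, we add the following chain productions in context-free notation, for $i\in[1,s]$:
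\[S_0\to S_1\ (\text{effect }{-\bm r}),\qquad S_i\to T_i\ (\text{effect }\bm a_i),\qquad S_i\to S_{i+1},\qquad T_i\to S_{i+1}.\]
The last two have effect $\bm0$. If $y_i$ is the variable $y_p$, we also add $T_i\to T_i$, which decrements the counter of $p$.

A derivation sets $y_i=1$ by visiting $T_i$. The equation counters end at zero exactly if the chosen assignment is a solution. The counter of $p$ can end at zero exactly if $p$ is unused or $y_p=1$. Thus $L(G_z)$ is the union of the finitely many output languages, and $G_z$ is of the type required for $\cC_\Z$. By (U1), (U2), and the failure of $\pP(\emptyset)$, we have $\pP[L(G_z)]$ if and only if some output is a positive instance. This proves Theorem~\ref{thm:complete}.

\section{Approximations}

In this section, we prove Theorem~\ref{thm:approx}. It suffices to find $R\supseteq L$ that is included in a finite union of products satisfying~\eqref{eq:indep}. Then $\pP[L]$ implies $\pP[R]$ by (U1), and the converse follows from (U1), (U2), and~\eqref{eq:transfer}.

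For an arbitrary $\Z$-MCFG, let $R$ be the union of the products of all certified tuples of length at most $m_0$. It is computable, and it has the required properties by Lemmas~\ref{lem:Y}, \ref{lem:sound}, and~\ref{lem:cover}.

\subsubsection{An exponential construction.}
Now let $G$ have fan-out~$1$ and at most two nonterminals on each right-hand side. As in the downward closure construction of~\cite{Z16}, the size bound will come from small solutions of a linear system. Take $\beta$ from Lemma~\ref{lem:base}. For a cancelable set $Q\subseteq P$, call a derivation tree $\tau$ of any effect \emph{$Q$-admissible} if it uses all of $Q$ and $\Psi(\tau)$ agrees outside $Q$ with some $\bm b\in\N^P$ such that
\[\|\bm b\|_1\le\beta,\qquad\partial(\bm b)=-S,\qquad\varphi(\bm b)=\bm0.\]
Let $R$ consist of the yields of trees that are $Q$-admissible for some $Q$. By Lemma~\ref{lem:base}, we have $L\subseteq R$.

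Admissibility depends only on the vector $\Psi(\tau)$ with its entries truncated at $\beta+1$. We can store the truncated vector of each subtree in its nonterminal, and find the admissible vectors by trying all $Q$ and $\bm b$. This gives a context-free grammar for $R$ in exponential time. It is right-linear if $G$ is.

\subsubsection{Correctness.}
Let $\tau$ be $Q$-admissible, witnessed by $\bm b$, and take its skeleton from Lemma~\ref{lem:skeleton}. In fan-out~$1$, a pump has a left and a right piece. The yield of $\tau$ is a concatenation of the letters of the skeleton and the pieces of the inserted pumps. In this concatenation, replace each letter $a$ by $\{a\}$. Replace the left piece of each pump at $A$ by the set of all left pieces of $Q$-pumps at $A$, and do the same for right pieces. The resulting product $K_1\cdots K_m$ contains the yield of $\tau$. It depends only on $Q$ and the skeleton, so finitely many products arise.

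To prove~\eqref{eq:indep}, let $u_c\in K_c$ for all $c$. Directly above each skeleton node in $\tau$, insert one $Q$-pump with the requested left piece and one with the requested right piece. The yield of the resulting tree $\tau'$ contains $u_1,\ldots,u_m$ in this order. Let $\bm f$ be a flow with support $Q$ and effect $\bm0$. The vector $\bm b-\Psi(\tau')$ vanishes outside $Q$ and lies in the kernel of $\partial$. So for large $j$, the vector $j\bm f+\bm b-\Psi(\tau')$ is a flow with support in $Q$ and effect $-\varphi(\Psi(\tau'))$.

Decompose this flow into pumps by (F1), and insert them directly above original nodes of $\tau$. We obtain a complete tree. These insertions cut none of the $u_c$. In fan-out~$1$, they also preserve the order of the existing letters. Hence $(u_1,\ldots,u_m)\in F_m(L)$, which proves Theorem~\ref{thm:approx}.

\section{Limits of the reduction}

It remains to prove Theorem~\ref{thm:limits}.

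\subsubsection{Pushdown VASS.}
Let $M_3,M_4,\ldots$ be an effective enumeration of all Turing machines. For $e\ge3$ and $t\ge0$, define
\[\bm v(e,t)=(eg,\ 2^g,\ 2^{(e-1)g}),\qquad\text{where }g=(e+t)!.\]
Let $V$ be the set of those $\bm v(e,t)$ for which $M_e$ halts on the empty input within $t$ steps. Put $W=\{\#a^ib^jc^\ell\#\mid(i,j,\ell)\in V\}$. Let $\pP(X)$ state that the words of $X$ contain unboundedly many non-overlapping factors from $W$. For any set $W$ of non-empty words, this is a one-dimensional unboundedness predicate~\cite[Section~4]{CHZ}.

We first decide $\pP$ for a context-free grammar, which we may assume to have no useless productions. Let $Y$ be the set of factors of pieces of its pumps. It is effectively context-free, by Lemma~\ref{lem:Y} with $m=1$. If $Y$ meets $W$, then iterating a pump shows that $\pP$ holds. Otherwise, $\pP$ fails: by Lemma~\ref{lem:skeleton} with $Q=P$, every generated word is a concatenation of boundedly many letters and pieces, and each factor from $W$ must cross a border between them.

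So we must decide whether $V$ meets $\{(i,j,\ell)\mid\#a^ib^jc^\ell\#\in Y\}$. By Parikh's theorem and quantifier elimination, we can compute a Boolean combination $\psi$ of linear inequalities and congruences that defines the latter set. Choose $s\ge4$ at least as large as all moduli in $\psi$, and as the sum of the absolute values of the coefficients and the constant in each inequality.

We claim that $\psi$ has the same truth value at all $\bm v(e,t)$ with $e+t\ge s$. For these points, $g\ge\max(24,e,s)$, so each term of the sequence $1,\,eg,\,2^g,\,2^{(e-1)g}$ is more than $s$ times the preceding one. The sign of each affine form in $\psi$ is therefore determined by its last non-zero coefficient in this order. Modulo any $q\le s$, we have $eg\equiv0$ and $2^g\equiv2^{(e-1)g}\equiv2^{s!}$, since the powers of $2$ have preperiod and period at most $q$. This proves the claim. As some machine halts, $V$ contains points with $e+t\ge s$. It thus suffices to evaluate $\psi$ at $\bm v(3,s)$ and at the finitely many points of $V$ with $e+t<s$, which we can list.

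For undecidability, consider the following grammar for a given $e\ge3$:
\begin{align*}
S&\to\#A\#S\mid\eps, & A&\to a^e\,{\oplus}\,A\,{\ominus}\mid BC,\\
B&\to{\ominus}\,BB\,{\oplus}\mid b\mid\eps, & C&\to{\ominus}\,C^{2^{e-1}}\,{\oplus}\mid c\mid\eps.
\end{align*}
A $1$-PVASS simulates its leftmost derivations, executing $\oplus$ as an increment and $\ominus$ as a decrement. Every nonterminal restores the counter value with which it started. From value $g$, the recursive productions of $B$ and $C$ can be nested to depth $g$ and no further. Hence the accepted language is
\[L_e=\{\#a^{eg}b^jc^\ell\#\mid g\ge0,\ j\le2^g,\ \ell\le2^{(e-1)g}\}^*.\]
We have $\pP[L_e]$ if and only if one of these blocks lies in $W$. This is the case if $M_e$ halts. Conversely, suppose a block has exponents $\bm v(e',t')\in V$, and let $g'=(e'+t')!$. Then $g'\le g$, $(e'-1)g'\le(e-1)g$, and $e'g'=eg$. The two inequalities add up to the equation, so both are equalities, and $e'=e$. Thus $\pP[L_e]$ holds exactly if $M_e$ halts. This proves~(a).

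\subsubsection{Reset nets.}
For decidability, we adapt the well-quasi-ordering argument for universality of one-counter nets, see~\cite{HT}. For a word $u$ and a state $q$, let $\bm d_u(q)\in\N\cup\{-1,\infty\}$ be the supremum of the counter values with which $q$ is reachable on a word in $\Sigma^*u$, or $-1$ if there are none. The set of these values is the length set of an effectively context-free language, so $\bm d_u$ is computable.

Every sequence of transitions remains executable from a larger counter value. So if $\bm d_u\le\bm d_{u'}$ and $uv$ is a factor of an accepted word, then $u'v$ is one as well. Call a word \emph{bad} if it has no prefixes $u,u'$ with $|u|<|u'|$ and $\bm d_u\le\bm d_{u'}$. A shortest non-factor must then be bad. The bad words are closed under prefixes, so by the lemmas of Dickson and K\H{o}nig, they form a finite tree. We compute this tree and test whether each of its words is a factor. This is possible because the language of a reset net is context-free.

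For undecidability, we use that factor universality is undecidable for one-counter automata with zero-tests~\cite{EIM}. Take such an automaton that accepts with counter value zero. Replace each non-zero-test by a decrement followed by an increment, and each zero-test by a reset. Add two one-reversal counters that count all increments and all decrements, and compare them at the end. Their difference is the final counter value plus the sum of all values discarded by resets. It is zero exactly if the run ends at zero and every reset happened at value zero. The new machine therefore accepts the same language. This proves~(b).

\end{document}
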